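\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\tc}{\mathcal T}
\newcommand{\lc}{\mathcal L}
\newcommand{\oc}{\mathcal O}
\newcommand{\ac}{\mathcal A}
\newcommand{\kc}{\mathcal K}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{center}
{\Large\bf Full symmetric Toda system: a normal form for the vector fields generated by its integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
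\end{center}

\begin{abstract}
Chernyakov and Sharygin showed that Borel-invariant functions on $\mf{sl}_n(\R)$ act by vector fields on $SO_n(\R)$ that commute with the Toda field. We determine the image and the kernel of this representation on rational functions, for every real semisimple Lie algebra and every spectrum, simple or not. The image is a semidirect product of an algebra of Hamilton fields and a current algebra. If the real form is split, or the spectrum is regular, the Hamilton part has global rational Darboux coordinates. This follows from a general theorem: the Borel invariants of a symplectic representation, or of the dual of a nilpotent Lie algebra, form a Poisson--Weyl field. For $\mf{sp}(3,3)$ and a suitable singular spectrum such coordinates do not exist.
\end{abstract}

\section{Introduction}
The full symmetric Toda system is the Lax equation
\[
\dot L=[L,M(L)]
\]
on traceless real symmetric matrices, where $M$ is the projection onto skew-symmetric matrices along upper triangular ones. On tridiagonal matrices it is the open Toda chain. The spectrum $\Lambda$ of $L$ is preserved, and the substitution $L=\Psi\Lambda\Psi^t$ turns the equation into a vector field on $SO_n(\R)$.

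Besides the eigenvalues, the system has many rational integrals, which come from functions on $\mf{sl}_n(\R)$ invariant under the Borel subgroup. They make it integrable in the Liouville sense \cite{DLNT} and in the noncommutative sense \cite{GS,ChSo}. Chernyakov and Sharygin \cite{CS} attached to each such function $f$ the field
\begin{equation}\label{field}
\tc^f(\Psi)=M\bigl(\nabla f(\Psi\Lambda\Psi^{-1})\bigr)\Psi
\end{equation}
and proved that $f\mapsto\tc^f$ is a homomorphism of Lie algebras. They left open the case of other Cartan pairs, the passage to the flag space, and the relation with the symmetries constructed in \cite{CSS}; they also pointed out the difficulties caused by multiple eigenvalues. More recently a finite-dimensional algebra of symmetries was integrated to a group action for simple spectrum \cite{CST}, and the Toda field itself was linearised for arbitrary spectrum \cite{MT2}. These papers do not say which Lie algebra the fields $\tc^f$ form. Our aim is to answer this question.

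Let $G$ be a connected semisimple algebraic group over $\R$ with Iwasawa decomposition $\mf g=\mf k\oplus\mf s$, where $\mf s=\mf a\oplus\mf n$ is the Lie algebra of $S=AN$. Let $M$ be the projection onto $\mf k$ along $\mf s$. Fix any $\Lambda\in\mf a$, with centraliser $H$ and adjoint orbit $\oc=G/H$. Let $\ac$ be the Poisson algebra of $S$-invariant rational functions on $\mf g$ that are defined at the generic point of $\oc$. For $f\in\ac$, formula \eqref{field} gives a field on the maximal compact subgroup $K$. We shall see that it is the lift of a rational field on $Y=S\backslash G$, which for split $G$ is the flag variety. Put
\[
\lc_\Lambda=\{\tc^f\mid f\in\ac\},\qquad F=\R(\oc)^S=\R(Y)^H .
\]
Then $F$ is a Poisson field of first integrals; denote its centre by $Z(F)$. Let $S_*\subset S\cap H$ be the generic stabiliser of $S$ on $\oc$ (see Lemma \ref{slice}), and put
\[
\mf z_*=\mf h^{S_*}\cap\mf s_*,\qquad \mf r=\mf h^{S_*}/\mf z_* .
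\]
Right-invariant fields on $H$ with values in $\mf h^{S_*}$ descend to $S_*\backslash H$, where they form a Lie algebra isomorphic to $\mf r$. Let $R_1,\dots,R_e$ be a basis of it.

A Poisson field over $k$ is called \emph{Poisson--Weyl} if it has algebraically independent generators $p_1,\dots,p_d,q_1,\dots,q_d,c_1,\dots,c_s$ with $\{p_i,q_j\}=\delta_{ij}$ and all other brackets of generators zero.

\begin{theorem}\label{main}
For every $\mf g$ and every $\Lambda\in\mf a$ the map $\tc$ is a homomorphism of Lie algebras, and the following holds.
\begin{enumerate}
\item[(i)] There is an $H$-equivariant birational map $\Sigma\times(S_*\backslash H)\to Y$, with $\R(\Sigma)=F$, under which $\lc_\Lambda$ consists of exactly the fields
\begin{equation}\label{normal}
\{h,\cdot\}+\varphi_1R_1+\dots+\varphi_eR_e,\qquad h,\varphi_1,\dots,\varphi_e\in F\ \text{arbitrary}.
\end{equation}
In particular $\lc_\Lambda\cong(F/Z(F))\ltimes(F\otimes\mf r)$.
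\item[(ii)] Let $\ac_2\subset\ac$ consist of the functions that vanish on $\oc$ together with their differentials. Then $\ac_2\subset\ker\tc$, and restriction to $\oc$ gives an exact sequence
\[
0\to F\otimes\mf z_*\to\ker\tc/\ac_2\to Z(F)\to0 .
\]
\item[(iii)] Suppose that all noncompact simple ideals of $\mf h$ are split. This holds for every $\Lambda$ if $\mf g$ is split, and for every $\mf g$ if $\Lambda$ is regular. Then $F$ is a Poisson--Weyl field, so that \eqref{normal} becomes
\[
\sum_{i=1}^d\Bigl(\frac{\partial h}{\partial p_i}\frac{\partial}{\partial q_i}-\frac{\partial h}{\partial q_i}\frac{\partial}{\partial p_i}\Bigr)+\sum_{j=1}^e\varphi_jR_j,\qquad h,\varphi_j\in\R(p,q,c).
\]
\item[(iv)] The hypothesis in (iii) cannot be dropped: for $\mf g=\mf{sp}(3,3)$ there is a $\Lambda$ for which $F$ is not purely transcendental over $Z(F)$.
\end{enumerate}
\end{theorem}

For $\mf{sl}_n(\R)$ we compute $d$, $s$ and $\mf r$ from the multiplicities of the eigenvalues. With simple spectrum $d=\lfloor(n-2)^2/4\rfloor$. Thus, up to one fixed birational change of variables, every rational Hamilton system with that many degrees of freedom occurs as a symmetry of the Toda system.

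The homomorphism property is the easy part, and follows from a standard property of collective Hamiltonians on $T^*G$ \cite{GuSt}. The main work is in part (iii), which rests on Theorem \ref{weyl}. That theorem extends Vergne's description of the Poisson field of a nilpotent Lie algebra \cite{Ve} (see \cite{Jo} for enveloping fields of solvable algebras). It is also a Poisson counterpart of Miyata's rationality theorem for triangular groups \cite{Mi}; for finite groups the analogous problem is studied in \cite{Sch}. The proof uses the local structure theorem \cite{BLV} and an idea from Knop's reduction of symplectic representations \cite{Kn}.

The paper is arranged as follows. Section \ref{s2} describes the Poisson field $F$ and proves (iii). Section \ref{s3} deals with the vector fields and proves (i) and (ii). Section \ref{s4} contains the computations for symmetric matrices and the proof of (iv).

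\paragraph{Conventions.} Groups and varieties are algebraic, and outside Section \ref{s22} they are defined over $\R$. In particular $A$ is a split torus. The map $K\to Y(\R)$ is a finite covering, so a rational field on $Y$ is determined by its lift to $K$. Gradients are taken with respect to the Killing form $(\,,)$, or $\tr(xy)$ for $\mf{sl}_n$, and
\[
\{f,h\}(x)=(x,[\nabla h(x),\nabla f(x)]).
\]
For $\mf{sl}_n$ we take $S$ upper triangular. Then our bracket is that of \cite{CS}, while our $\tc^f$ is the negative of the field defined there. This sign gives a homomorphism when fields are commuted as derivations, and it affects neither the kernel nor the image.

\section{Poisson structure on the field of invariants}\label{s2}
\subsection{Reduction to a nilpotent Lie algebra}
Replacing $\Lambda$ by a Weyl conjugate changes all fields $\tc^f$ by one right translation. We may therefore assume that $H$ is the Levi factor of a standard parabolic subgroup $HU\supset S$. Then $\mf g=\mf u^-\oplus\mf h\oplus\mf u$ and $S=S_H\ltimes U$, where $S_H=S\cap H=AN_H$. We identify $\mf u^-$ with $\mf u^*$ and give it the bracket $(y,[df_1,df_2])$. The chart below is standard; it is closely related to the linearising coordinates of \cite{MT1}.

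\begin{lemma}\label{chart}
The map $U\times\mf u^-\to\oc$, $(u,y)\mapsto\Ad_u(\Lambda+y)$, is an open embedding. Restriction to $\Lambda+\mf u^-$ is an isomorphism of Poisson fields $F\cong\R(\mf u^*)^{S_H}$.
\end{lemma}
\begin{proof}
The orbit map identifies $U^-$ with $\Lambda+\mf u^-$, and $UU^-H$ is open in $G$. This gives the embedding and the isomorphism of fields.

Extend $f_1,f_2\in F$ arbitrarily off $\oc$, and let $a_1,a_2$ be their gradients at $x=\Lambda+y$. Let $b_i$ be the $\mf u$-component of $a_i$; it is the differential of the restriction of $f_i$ to $\Lambda+\mf u^-$. Invariance under $U$ gives $(x,[a_i,\mf u])=0$. Also $x$ is orthogonal to the derived algebra of $\mf h+\mf u^-$. Hence
\[
0=(x,[a_1-b_1,a_2-b_2])=(x,[a_1,a_2])+(y,[b_1,b_2]),
\]
that is, $\{f_1,f_2\}(x)=(y,[b_1,b_2])$.
\end{proof}

We shall use the \emph{local structure theorem} \cite{BLV} in the following form. Let a connected reductive group act linearly on a vector space $E$ over a field of characteristic zero. Let $\phi\ne0$ be a polynomial on $E$ such that the stabiliser $Q=H_1\ltimes Q_u$ of the line through $\phi$ is parabolic, and let $\mf q_u^-$ be the opposite nilradical. Then the action map
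\begin{equation}\label{lst}
Q_u\times\Pi\to\{\phi\ne0\},\qquad \Pi=\{\phi\neq0,\ \xi\phi=0\ \text{for all}\ \xi\in\mf q_u^-\},
\end{equation}
is an isomorphism, and $\Pi$ is $H_1$-stable. The next lemma is a known type of consequence (compare \cite{KK}); we prove the version we need.

\begin{lemma}\label{slice}
There are a subgroup $S_*\subset S_H$, a reductive subgroup $H_*\subset H$ containing it, and a locally closed subvariety $\Sigma\subset\mf u^-$ fixed pointwise by $H_*$, such that:
\begin{enumerate}
\item[(a)] $S_H/S_*\times\Sigma\to\mf u^-$ is an open embedding, and $S_H/S_*$ is a rational variety;
\item[(b)] in every $H_*$-module, the vectors fixed by $S_*$ are fixed by $H_*$;
\item[(c)] the $H_*$-equivariant projection $\rho:\mf g\to\mf g^{H_*}$ maps $\mf s$ into $\mf s$.
\end{enumerate}
In particular $F=\R(\Sigma)$, and $\R(\oc)$ is purely transcendental over $F$.
\end{lemma}
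\begin{proof}
Among real polynomials on $\mf u^-$ that are semi-invariant under the standard minimal parabolic subgroup of $H$, choose $\phi$ with $Q$ minimal. Taking products shows that all such semi-invariants are semi-invariant under $Q$. Let $H_1^{nc}$ be the product of the noncompact simple factors of $H_1$, and let $N_1=N\cap H_1$. Recall that a vector fixed by $N_1$ and by $\mf a\cap\mf h_1^{nc}$ is fixed by $H_1^{nc}$, since it is a highest vector of restricted weight zero.

Consider the $N_H$-invariant polynomials of a given degree and a given $A$-weight $\lambda$. The compact part of the centraliser of $A$ preserves a scalar product on this space. The sum of the squares of an orthonormal basis is a semi-invariant of weight $2\lambda$, so $\lambda$ vanishes on $\mf a\cap\mf h_1^{nc}$. Thus $H_1^{nc}$ fixes $\R[\mf u^-]^{N_H}[\phi^{-1}]=\R[\Pi]^{N_1}$. Every irreducible $H_1^{nc}$-module contains a nonzero $N_1$-fixed vector, so $H_1^{nc}$ acts trivially on $\Pi$.

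Let $A_*$ be the kernel of the action of $A$ on $\Pi$. Choose weight vectors in $\R(\Pi)$ whose weights form a basis of the character lattice of $A/A_*$. Setting them equal to $1$ gives a subvariety $\Sigma$ such that $A/A_*\times\Sigma$ is open in $\Pi$. Put $S_*=A_*N_1$ and $H_*=A_*H_1^{nc}$. Then $S_H/S_*\cong Q_u\times A/A_*$, so (a) follows from \eqref{lst}. Part (b) is the fact recalled above. Finally
\[
\mf s\subset\mf h_1^{nc}\oplus(\mf a_1\oplus\mf q_u\oplus\mf u),
\]
where $\mf a_1$ is the centraliser of $\mf h_1^{nc}$ in $\mf a$. The first summand is killed by $\rho$, and the second is an $H_*$-submodule of $\mf g$ contained in $\mf s$. This proves (c).
\end{proof}

\begin{rem}\label{corank}
At a generic $x\in\oc$ the differentials of elements of $F$ span the annihilator of $T_x(Sx)$. So the corank of the bracket of $F$ is the dimension of the radical of the symplectic form on $T_x(Sx)$, namely
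\[
\dim Sx-\operatorname{rank}\,(x,[\cdot,\cdot])|_{\mf s}.
\]
If $S_*$ is finite, the moment map $\oc\to\mf s^*$ is a submersion at $x$, and the corank equals the index of $\mf s$.
\end{rem}

\subsection{Darboux coordinates for Borel invariants}\label{s22}
In this subsection $k$ is any field of characteristic zero and $H$ is any connected split reductive group over $k$, with Borel subgroup $B$, maximal torus $T\subset B$ and derived group $H'$.

\begin{theorem}\label{weyl}
If $H$ acts by automorphisms on a nilpotent Lie algebra $\mf u$, then $k(\mf u^*)^B$ is a Poisson--Weyl field. The same holds for $k(E)^B$, where $E$ is any symplectic representation of $H$.
\end{theorem}

We first deduce part (iii) of Theorem \ref{main}. Under its hypothesis, $A$ and the noncompact simple factors of the centraliser of $\Lambda$ generate a connected split reductive group with Borel subgroup $S_H$. So the claim follows from Lemma \ref{chart} and Theorem \ref{weyl}.

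Theorem \ref{weyl} is proved by induction in a larger class of fields. Let $H$ act by Poisson automorphisms on a Poisson field $\kc$. Call $\kc$ \emph{admissible} if it has algebraically independent generators $z_1,\dots,z_m,x_1,\dots,x_r$ over $k$ such that
\begin{itemize}
\item each $z_i$ is central and spans an $H$-stable line;
\item the $x_j$ span an $H$-module $V$ over $k$;
\item with $C=k(z_1,\dots,z_m)$, the space $\mf v=C\oplus CV$ is a nilpotent Lie algebra over $C$.
\end{itemize}
We regard $\kc$ as the function field of a vector space $E$ over $C$. The group $H'$ acts $C$-linearly, and $H$ acts semilinearly. Both fields in Theorem \ref{weyl} are admissible with $C=k$. We will show that \emph{$\kc^B$ is Poisson--Weyl for every admissible $\kc$}. Three lemmas are needed.

\begin{lemma}\label{lin}
Let $V$ be an $H$-module over $k$. Every $H$-stable $C$-subspace of $C\otimes V$ has the form $C\otimes V'$ for an $H$-module $V'$ over $k$, and has an $H$-stable complement.
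\end{lemma}
\begin{proof}
Decompose into $H'$-isotypic components and pass to highest vectors. This reduces the claim to a $T$-stable subspace of a $C$-space with a basis of $T$-weight vectors. The reduced echelon basis of such a subspace is unique, so it consists of weight vectors. The non-pivot basis vectors span a stable complement.
\end{proof}

\begin{lemma}\label{torus}
Let a split torus $D$ act by Poisson automorphisms on a Poisson--Weyl field $k(p,q,z)$ so that all generators are weight vectors. Then the field of invariants is Poisson--Weyl.
\end{lemma}
\begin{proof}
The elements $h_i=p_iq_i$ are invariant. Together with the lattice of invariant Laurent monomials in $q,z$ they generate the invariant field. For a monomial $\mu$ we have $\{h_i,\mu\}=(\deg_{q_i}\mu)\mu$. Choose a basis of the lattice that consists of monomials in $z$ alone and of monomials $\mu_1,\dots,\mu_t$ with linearly independent $q$-exponents. After a linear change of the $h_i$ over $\mathbb Q$ we get $\{h_i,\mu_j\}=\delta_{ij}\mu_j$. Then $(h_j/\mu_j,\mu_j)$, $j\le t$, are canonical pairs, and the other generators are central.
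\end{proof}

\begin{lemma}\label{terminal}
Let $W$ be the defining representation of $Sp_{2n}$, and let $P$ be a nondegenerate quadratic space over $C$. The invariants of a Borel subgroup of $Sp_{2n}$ in $C(W\otimes P)$ are freely generated over $C$ by canonical pairs $(\eta_a,y_a)$. If a split torus acts semilinearly on $P$, preserves the form and has a basis of weight vectors in $P$, then $\eta_a,y_a$ can be chosen to be weight vectors.
\end{lemma}
\begin{proof}
Write $W\otimes P=T^*(P^n)$. The Borel subgroup is $B_n\ltimes\mathrm{Sym}_n$. Here $B_n$ acts by triangular changes of the tuple $v=(v_1,\dots,v_n)\in P^n$, and $\mathrm{Sym}_n$ translates covectors by linear combinations of the differentials of the Gram entries $\gamma_{ij}=(v_i,v_j)$.

The generic $B_n$-orbits in $P^n$ are the fibres of the map sending $v$ to the flag of spans $\langle v_1,\dots,v_i\rangle$, $i\le\min(n,\dim P)$. Let $y_a$ be the standard coordinates on the big cell of this flag variety, taken with respect to a weight basis of $P$. They are weight vectors.

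At a generic $v$ we have $\ker d\gamma=\mf{so}(P)v$, by Witt's theorem. This space maps onto the tangent space of the flag variety, because over $\bar C$ the nondegenerate flags form an open $O(P)$-orbit. The map is also injective: an element of $\mf{so}(P)$ that preserves the flag preserves each line obtained from it by orthogonalisation, and therefore kills all $v_i$. So there are unique rational vector fields $\eta_a$ on $P^n$ with
\[
\eta_a(\gamma_{ij})=0,\qquad \eta_a(y_b)=\delta_{ab}.
\]
By uniqueness they commute, are $B_n$-invariant and are weight vectors. As functions on $T^*(P^n)$ they freely generate the $\mathrm{Sym}_n$-invariants over $C(P^n)$. Taking $B_n$-invariants leaves $C(y,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Let $\kc$ be admissible. We use lexicographic induction on the triple
\[
\bigl(\operatorname{rk}H',\ \dim_C\mf v,\ \dim_C(C+[\mf v,\mf v])\bigr).
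\]
By Lemma \ref{lin} we may change $V$ so that it is adapted to any given $H$-stable subspace of $\mf v$. For a proper standard parabolic subgroup $Q=H_1\ltimes Q_u$ we have $\kc^B=(\kc^{Q_u})^{B\cap H_1}$. So the induction applies as soon as $\kc^{Q_u}$ is shown to be admissible for $H_1$.

\emph{Case 1: the centre of $\mf v$ is larger than $C$.} Choose an irreducible central submodule $W\subset V$ with highest vector $w$. If $\dim W=1$, adjoin $w$ to $C$; this lowers $\dim\mf v$. Otherwise apply \eqref{lst} with $\phi=w$, and put $J=\mf q_u^-w$. Restriction to $\{J=0\}$ identifies $\kc^{Q_u}$ with the function field of that subspace. It preserves brackets because $J$ is central. So $\kc^{Q_u}$ is admissible for $H_1$, with Lie algebra $\mf v/CJ$.

\emph{Case 2: the centre is $C$, and $[\mf v,\mf v]\not\subset C$.} This is an equivariant form of the usual inductive step for nilpotent algebras. Put
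\[
\mf c=\{x\in C+[\mf v,\mf v]\mid[\mf v,x]\subset C\}=C\oplus CW .
\]
By nilpotency $W\neq0$. By the Jacobi identity $\mf c$ commutes with $[\mf v,\mf v]$, so it is abelian. Its centraliser $\mf v_1$ contains $\mf c+[\mf v,\mf v]$, and the bracket pairs $\mf v/\mf v_1$ perfectly with $CW$. Choose an $H$-stable complement $\mf y$ to $\mf v_1$. Let $\mathcal N\supset\mathcal N_1$ be the unipotent groups of $\mf v\supset\mf v_1$.

View $E$ as the set of $\xi\in\mf v^*$ with $\xi(1)=1$. Let $E_0=\{W=0\}\subset E$, and let $E_1$ be its image in $\mf v_1^*$. This image is a Poisson subvariety, since $W$ is central in $\mf v_1$. Consider the Hamiltonian reduction of $T^*\mathcal N\times E_1$ by $\mathcal N_1$ at zero. As a variety it is $\mathcal N\times_{\mathcal N_1}E_0$, and its moment map for $\mathcal N$ is the Poisson map $[g,\xi]\mapsto\Ad^*_g\xi$ to $E$. This map is an isomorphism, because $\mathcal N/\mathcal N_1$ acts simply transitively on the values of $W$. On the other hand, the decomposition $\mathcal N=\exp\mf y\times\mathcal N_1$ identifies the reduction with $T^*\mf y\times E_1$. All these maps commute with $H$.

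Hence $\kc$ has another admissible presentation, with Lie algebra
\[
\mf v'=\mf y\oplus\mf y^*\oplus\mf v_1/CW .
\]
It has the same dimension as $\mf v$. The space $C+[\mf v',\mf v']$ is contained in $(C+[\mf v,\mf v])/CW$, so the third entry of the triple has decreased.

In the remaining cases the bracket is a nondegenerate form $\omega$ on $CV$, and we use it to identify $E$ with $CV$.

\emph{Case 3: some irreducible $W\subset V$ with $\dim W>1$ is not the defining representation of a simple factor of type $C_n$, $n\geq1$.} Let $w$ be its highest vector, and let $\lambda\neq0$ be the weight of $w$ for $H'$. If $\omega(w,\xi w)\ne0$ for some $\xi\in\mf h'$, then $2\lambda$ is a root. Only the long roots of type $C_n$ are divisible by $2$ in the weight lattice, and this leads to the excluded representation. (This dichotomy is the one used in \cite{Kn}.) So $\omega(w,\mf h'w)=0$. The identity
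\[
2\omega(\xi w,\eta w)=-\omega(w,[\xi,\eta]w)
\]
now shows that $\mf h'w=kw\oplus J$ is isotropic, where $J=\mf q_u^-w$ as before. Note that $\mf q_uJ\subset\mf h'w$ and $\dim J=\dim Q_u$.

The subspace $\{J=0\}$ is coisotropic. Let $\pi:\{J=0\}\to E'$ be its symplectic quotient; the function $w$ descends to $E'$. Define $\mu:E\to\mf q_u^*$ by $\mu_\xi(z)=\frac12\omega(z,\xi z)$. Using \eqref{lst} with $\phi=w$, define
\[
\Phi:\{w\ne0\}\to Q_u\times\mf q_u^*\times E'=T^*Q_u\times E',\qquad uz\mapsto(u,\mu(z),\pi(z)),\quad z\in\Pi .
\]
For $x=uz$ we have
\[
\tfrac12\omega(x,dx)=\langle\mu(z),u^{-1}du\rangle+\tfrac12\omega(z,dz).
\]
So $\Phi$ preserves the symplectic forms. The dimensions agree, hence $\Phi$ is \'etale. The fibres of $\pi$ are translates of $CJ$, and $\mu$ is affine on them because $\omega(J,\mf q_uJ)=0$. An \'etale affine map between affine spaces is bijective, so $\Phi$ is an open embedding. It is $Q$-equivariant, with $Q_u$ acting by left translations on $T^*Q_u$. Therefore $\kc^{Q_u}=C(\mf q_u^*\times E')$, with a Lie--Poisson bracket on the first factor. This field is admissible for $H_1$.

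\emph{Case 4: none of the above.} Then $E$ is an orthogonal sum $E^{H'}\oplus\bigoplus_iW_i\otimes P_i$. The $W_i$ are the defining representations of distinct symplectic factors of $H'$, and the $P_i$ are nondegenerate quadratic spaces over $C$. Let $D$ be the connected centre of $H$, so that $B=(B\cap H')D$. It acts semilinearly on $E^{H'}$ and on the $P_i$, with bases of weight vectors. Symplectic orthogonalisation of such a basis gives canonical coordinates on $E^{H'}$ that are weight vectors. Lemma \ref{terminal} treats the other summands. Hence $\kc^{B\cap H'}=k(p,q,z)$ is Poisson--Weyl, and all its generators are $D$-weight vectors. Lemma \ref{torus} completes the proof.
\end{proof}

\section{Vector fields on $K$}\label{s3}
\subsection{The map $\tc$}
We return to the notation of the introduction. The next statement also holds for smooth invariant functions on an invariant open set, with the same proof.

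\begin{prop}\label{hom}
For $f\in\ac$ the field $\tc^f$ is the lift of an $H$-invariant rational field on $Y$, which acts on $F$ as $\{f|_{\oc},\cdot\}$. Moreover $[\tc^f,\tc^h]=\tc^{\{f,h\}}$.
\end{prop}
\begin{proof}
For any function $f$ define a field on $G$ by $\xi_f(g)=\nabla f(x)\,g$, where $x=\Ad_g\Lambda$. It is invariant under right translations by $H$. Along it $\dot x=[\nabla f,x]$, so it acts on functions of $x$ as $\{f,\cdot\}$. Let $\nabla^2f$ be the Hessian, a symmetric operator on $\mf g$. In the right trivialisation $[\xi_f,\xi_h]$ is given by
\[
\nabla^2h\,[\nabla f,x]-\nabla^2f\,[\nabla h,x]-[\nabla f,\nabla h],
\]
and this is the gradient of $(x,[\nabla h,\nabla f])$. So $[\xi_f,\xi_h]=\xi_{\{f,h\}}$.

If $f$ is $S$-invariant, then $\nabla f$ is $S$-equivariant and $\xi_f$ descends to $S\backslash G$. For $a\in\mf g$ and $\Psi\in K$, the vectors $a\Psi$ and $M(a)\Psi$ have the same image in $S\backslash G$. So the lift of the descended field is \eqref{field}.
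\end{proof}

\begin{rem}
The proof does not use that $\Lambda$ lies in $\mf a$, nor that $K$ is compact. With differentials and the coadjoint action in place of gradients and $\Ad$, it gives the homomorphism for any splitting of a Lie algebra into two subalgebras and any base point in $\mf g^*$. This includes the Kostant--Toda splitting.
\end{rem}

\subsection{The image and the kernel}
The field $\tc^f$ depends on the derivatives of $f$ normal to $\oc$, so we must know which first-order data along $\oc$ come from invariant functions. Let $\mathcal R$ be the local ring of $\mf g$ at the generic point of $\oc$, with maximal ideal $\mf m$. Thus $\ac=\mathcal R^S$ and $\ac_2=\ac\cap\mf m^2$.

\begin{lemma}\label{ext}
The maps $\ac\to(\mathcal R/\mf m^j)^S$, $j=1,2$, are surjective.
\end{lemma}

We first derive the remaining structural statements from this lemma.

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
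For $\sigma\in\Sigma$ let $g(\sigma)\in U^-$ be the unique element with $\Ad_{g(\sigma)}\Lambda=\Lambda+\sigma$. By uniqueness it commutes with $H_*$. By Lemmas \ref{chart} and \ref{slice}, the map $(t,\sigma,l)\mapsto tg(\sigma)l$ embeds $S\times_{S_*}(\Sigma\times H)$ as an open subset of $G$. Dividing by $S$ gives the open embedding
\[
\Sigma\times(S_*\backslash H)\to Y,\qquad(\sigma,S_*l)\mapsto Sg(\sigma)l .
\]

Let $f\in\ac$ and $h=f|_{\oc}$. By Proposition \ref{hom}, $\tc^f$ projects to the field $\{h,\cdot\}$ on $\Sigma$. Let $\dot g$ be the derivative of $g=g(\sigma)$ along this field. Then
\begin{equation}\label{dec}
\nabla f(\Lambda+\sigma)=b+\dot gg^{-1}+\Ad_ga,\qquad b\in\mf s,\ a\in\mf h .
\end{equation}
The left side is fixed by $S_*$, hence by $H_*$, and $\dot gg^{-1}$ is also fixed by $H_*$. Apply the projection $\rho$ of Lemma \ref{slice}(c). It preserves $\mf s$ and $\mf h$ and commutes with $\Ad_g$. So we may take $a\in\mf h^{H_*}=\mf h^{S_*}$. At the point $gl$ we get
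\[
\xi_f=b\,gl+\dot g\,l+g\,al ,
\]
and the first term vanishes in $Y$. Thus $\tc^f$ has the form \eqref{normal}, and its second part is the class of $a(\sigma)$ in $F\otimes\mf r$.

Conversely, by Lemma \ref{ext} with $j=1$ every $h\in F$ extends to an element of $\ac$. The space $\mf m/\mf m^2$ consists of the rational sections of the conormal bundle of $\oc$, whose fibre at $x$ is the centraliser $\mf g_x$. An $S$-invariant section is determined by its values on $\Lambda+\Sigma$, which can be any $S_*$-fixed vectors. So these sections are exactly
\[
\Ad_t(\Lambda+\sigma)\mapsto\Ad_{tg(\sigma)}a(\sigma),\qquad t\in S,\quad a\in F\otimes\mf h^{S_*}.
\]
By Lemma \ref{ext} with $j=2$, each of them is the gradient of some $f\in\ac\cap\mf m$. For this $f$ formula \eqref{dec} holds with $b=0$ and $\dot g=0$. Hence
\[
(\ac\cap\mf m)/\ac_2\cong F\otimes\mf h^{S_*},
\]
and $\tc$ maps this space onto $F\otimes\mf r$ with kernel $F\otimes\mf z_*$. This proves (i).

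If $\tc^f=0$, then $f|_\oc\in Z(F)$. Conversely, any extension of an element of $Z(F)$ gives a field in $F\otimes\mf r$, and this field can be cancelled by adding an element of $\ac\cap\mf m$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{ext}]
Let $I\subset\R[\mf g]$ be the ideal of $\oc$, and let $\mathcal P$ be the image of $\R[\mf g]$ in $\mathcal R/\mf m^j$. By complete reducibility for $G$, every $S$-semi-invariant in $\mathcal P$ or in $\R[\mf g]/I$ lifts to a semi-invariant polynomial of the same weight.

Take $v\in(\mathcal R/\mf m^j)^S$ and put $\mf d=\{q\in\R[\mf g]\mid qv\in\mathcal P\}$. This is an $S$-stable ideal that contains $I^2$ and is not contained in $I$. Since $S$ is split solvable, $(\mf d+I)/I$ contains a nonzero semi-invariant. Lift it to a semi-invariant $q\in\mf d+I$. Then $q\notin I$ and $q^2\in\mf d+I^2=\mf d$. Lift $q^2v\in\mathcal P$ to a semi-invariant $p$ of the same weight as $q^2$. Then $p/q^2\in\ac$ maps to $v$.
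\end{proof}

\begin{rem}\label{regular}
By Lemma \ref{chart}, the model \eqref{normal} depends on $\Lambda$ only through $H$. So two spectra with the same centraliser give algebras $\lc_\Lambda$ that are conjugate by a birational transformation of $Y$. For regular $\Lambda$ the group $S_*$ is finite and central, and
\[
F=\R(\mf n^*)^A,\qquad\mf r=\mf h,\qquad s=\operatorname{ind}\mf s,\qquad 2d+s=\dim\mf n-\dim\mf a .
\]
\end{rem}

\section{Examples and further discussion}\label{s4}
\subsection{Symmetric matrices with arbitrary spectrum}
Let $\mf g=\mf{sl}_n(\R)$, and let $\Lambda\ne0$ have eigenvalues of multiplicities $n_1\ge\dots\ge n_\ell$. Put
\[
m_1=\min(n_1,n-n_1),\qquad m_i=n_i\ \ (i\geq2),\qquad m=\sum m_i .
\]

\begin{prop}
If $\ell=2$, then $F=\R$ and $\lc_\Lambda$ is abelian of dimension $n_2$. If $\ell\geq3$, then
\[
s=\Bigl\lfloor\frac{m-1}2\Bigr\rfloor,\qquad 2d+s=\binom m2+1-\sum m_i^2,\qquad \mf r\cong\Bigl(\bigoplus\mf{gl}_{m_i}(\R)\Bigr)\Big/\R\cdot1 .
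\]
\end{prop}
\begin{proof}
We may work in $GL_n$ and place the largest block first. Suppose $n_1>r=n-n_1$. The first block column of a generic $y\in\mf u^-$ is an $r\times n_1$ matrix, and triangular column operations remove its last $n_1-r$ columns. The remaining coordinates span a subalgebra of $\mf u$, namely the nilradical for the multiplicities $m_i$. So $F$ is the same Poisson field as for these multiplicities. The generic stabiliser acquires as a direct factor the Borel subgroup of $GL_{n_1-r}$, which does not change $\mf r$. Hence we may assume $m_i=n_i\le n/2$ for all $i$.

If $\ell=2$, the group $S_H$ acts on $r\times r$ matrices with a dense orbit, the big Bruhat cell. Its stabiliser is an $r$-dimensional torus, whose centraliser in $\mf h$ is the diagonal subalgebra, of dimension $2r$. So $F=\R$ and $\mf r=\R^r$.

Let $\ell\geq3$. We claim that no nonscalar semisimple element of $H$ fixes a generic complex flag. Such an element would give a nontrivial decomposition $\C^m=V'\oplus V''$ compatible with the flag and with the eigenspaces of $\Lambda$. Let $a_i$ and $b_i$ be the dimensions of the intersections of $V'$ and $V''$ with the $i$-th eigenspace, and put $a=\sum a_i$, $b=\sum b_i$. Such decompositions depend on $2\sum a_ib_i$ parameters, and the flags compatible with a given one have codimension $ab$. So it suffices to prove
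\[
\sum\alpha_i\beta_i<\tfrac12,\qquad \alpha_i=a_i/a,\quad\beta_i=b_i/b .
\]
If some $\alpha_j>\frac12$, then $\beta_j<\frac12$ because $m_j\le m/2$. The sum is then at most
\[
\alpha_j\beta_j+(1-\alpha_j)(1-\beta_j)=\tfrac12+2(\alpha_j-\tfrac12)(\beta_j-\tfrac12)<\tfrac12 .
\]
The case $\beta_j>\frac12$ is symmetric. Otherwise the sum is at most $\frac12$. Equality would force $\alpha_i=\frac12$ whenever $\beta_i\neq0$ and $\beta_i=\frac12$ whenever $\alpha_i\neq0$, which means $\ell=2$. The claim is proved.

In the proof of Lemma \ref{slice} the group $A_*$ contains $A\cap H_1^{nc}$. So $A_*$ is scalar, $H_1^{nc}$ is trivial, and $S_*$ is scalar. This gives $\mf r$, and also $2d+s=\dim\oc-\dim S$, with $S$ taken in $SL_m$. By Remark \ref{corank}, $s$ is the index of the Borel subalgebra of $\mf{sl}_m$, which is $\lfloor(m-1)/2\rfloor$ \cite{DLNT}.
\end{proof}

\begin{ex}[$4\times4$ matrices]
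For simple spectrum $d=s=1$. The coordinates $y_{21},\dots,y_{43}$ on $\mf n^*$ have the nonzero brackets
\[
\{y_{21},y_{32}\}=y_{31},\quad\{y_{32},y_{43}\}=y_{42},\quad\{y_{21},y_{42}\}=\{y_{31},y_{43}\}=y_{41}.
\]
The torus invariants are generated by
\[
u=\frac{y_{21}y_{42}}{y_{41}},\qquad v=\frac{y_{31}y_{43}}{y_{41}},\qquad q=\frac{y_{31}y_{42}}{y_{31}y_{42}-y_{32}y_{41}} .
\]
The denominators are central, and $\{u,v\}=0$, $\{u,q\}=q=-\{v,q\}$. So $p=u/q$, $q$ and $c=u+v$ are Darboux coordinates. The two integrals considered in \cite{CS} are $I=(x^3)_{41}/x_{41}$ and the ratio $J$ of the lower left $2\times2$ minors of $x^2$ and $x$. Evaluating them at $x=\Lambda+y$ gives
\[
\begin{split}
I&=\lambda_1^2+\lambda_1\lambda_4+\lambda_4^2-\lambda_3u-\lambda_2v+\kappa uv,\\
J&=q\bigl[(\lambda_1+\lambda_3+\kappa u)(\lambda_2+\lambda_4+\kappa v)-\kappa(\lambda_2+\lambda_3)(\lambda_1+\lambda_4+c)\bigr],
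\end{split}
\]
where $u=pq$, $v=c-pq$ and $\kappa=1-q^{-1}$. Thus all Poisson relations between $I$ and $J$ follow from $\{p,q\}=1$.
\end{ex}

\begin{ex}[Root symmetries]
Let the spectrum be simple and $n\geq3$. Then $Y$ is birational to $\Sigma\times A/S_*$. By Theorem \ref{main}(i), an $A$-invariant rational field on $Y$ has the form $\tc^f$ if and only if the derivation it induces on $F$ is Hamiltonian.

The symmetries of \cite{CSS,CST} associated with roots are multiples, by rational functions, of the fields $\dot g=gE_{ij}$, $i\neq j$. None of them is of the form $\tc^f$. Indeed, the invariant $c_0=(x^2)_{n1}/x_{n1}$ depends only on the image of $x$ in $\mf s^*$, so it is central in $F$. It is not constant, since in the chart it equals $\lambda_1+\lambda_n+\sum_{1<l<n}y_{nl}y_{l1}/y_{n1}$. Along $\dot g=gE_{ij}$, with $x=g\Lambda g^{-1}$, we find
\[
\dot c_0=(\lambda_j-\lambda_i)(\lambda_i+\lambda_j-c_0)\,\frac{g_{ni}(g^{-1})_{j1}}{x_{n1}}\neq0,
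\]
whereas every $\tc^f$ annihilates $c_0$.
\end{ex}

\subsection{A real form without Darboux coordinates}
We now prove Theorem \ref{main}(iv). We use two classical facts on sums of squares \cite[Ch.~IX, X]{Lam}. The first is the substitution principle: if a polynomial over a field $k$ is a sum of three squares of rational functions, then its nonzero values are sums of three squares in $k$. The second is a case of Pfister's theorem \cite{Pf}: $(x_1^2+x_2^2+x_3^2)(y_1^2+y_2^2+y_3^2)$ is not a sum of three squares in $\R(x,y)$.

Realise $\mf{sp}(3,3)$ by the matrices
\[
x=\begin{pmatrix}a&b\\c&-a^*\end{pmatrix},\qquad a,b,c\in\mathrm{Mat}_3(\mathbb H),\quad b^*=-b,\quad c^*=-c,
\]
and let $\Lambda$ have $a=\diag(1,1,0)$, $b=c=0$. Then $\mf h=\mf{gl}_2(\mathbb H)\oplus\mf{sp}(1,1)$. We have $S=S_0\ltimes S_1$. The abelian group $S_1$, of dimension $21$, corresponds to the block $b$. The group $S_0$, of dimension $15$, consists of the matrices $\diag(t,t^{*-1})$ with $t$ upper triangular with real diagonal.

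The block $c$ is the moment map of $S_1$. It is fixed by $S_1$, and $S_0$ acts on it by $c\mapsto t^{*-1}ct^{-1}$. A generic $c$ has a unique decomposition
\[
c=\nu^*\diag(c_1,c_2,c_3)\,\nu,\qquad c_j=\tau_j(\mathbf i+\alpha_j\mathbf j+\beta_j\mathbf k),
\]
with $\nu$ upper unitriangular and $\tau_j,\alpha_j,\beta_j$ real. The $\alpha_j,\beta_j$ are $S$-invariant functions of the moment map. Put $Z_0=\R(\alpha_j,\beta_j)$ and $N_j=1+\alpha_j^2+\beta_j^2$.

\begin{lemma}\label{quat}
We have $Z(F)=Z_0$, a rational field in six independent variables, and $N_1N_2N_3$ is a sum of three squares in $\R(\oc)$.
\end{lemma}

Suppose that $F$ is purely transcendental over $Z(F)$. By Lemma \ref{slice} so is $\R(\oc)$. By Lemma \ref{quat} and the substitution principle, $N_1N_2N_3$ is then a sum of three squares in $Z_0$. Substituting $\alpha_3=\beta_3=0$ gives the same for $N_1N_2$. After homogenisation this contradicts Pfister's theorem. So (iv) follows from the lemma.

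\begin{proof}[Proof of Lemma \ref{quat}]
Use the chart $x=\Ad_u(\Lambda+y)$. The $c$-block $c(y)$ is an arbitrary skew-Hermitian matrix with $c_{33}=0$. The $S_0$-component $t$ of $u$ differs from the identity only in its last column $w=(w_1,w_2,1)^t$, and $c(x)=t^{*-1}c(y)t^{-1}$. So the chart is the product of an affine space with the variety
\[
\{(w,c)\mid w^*cw=0\},
\]
compatibly with the map $x\mapsto c(x)$. Over $\C$ the matrix $c$ becomes a quadratic form on $\C^6$, and $w$ becomes an isotropic plane lying in the big cell of the Grassmannian. The isotropic planes of a nondegenerate form on $\C^6$ form one $SO_6(\C)$-orbit. Hence $x\mapsto c(x)$ is dominant, with geometrically irreducible generic fibre. The field generated by the entries of $c$ is purely transcendental over $Z_0$. So $Z_0$ has transcendence degree $6$ and is algebraically closed in $\R(\oc)$.

Functions of the moment map commute with invariants, so $Z_0\subset Z(F)$. A generic $c$ has finite stabiliser in $S_0$, so the form $(x,[\cdot,\cdot])$ pairs $\mf s_0$ with $\mf s_1$ with rank $15$. As $\mf s_1$ is abelian, this form has rank at least $30$ on $\mf s$. By Remark \ref{corank}, $Z(F)$ has transcendence degree at most $36-30=6$. Therefore $Z(F)=Z_0$.

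Put $w'=\nu w$ and $v_j=\bar w'_jc_jw'_j$. These are pure quaternions over $\R(\oc)$, and $v_1+v_2+v_3=w^*cw=0$. No $w'_j$ vanishes identically, as one sees by taking $w=(1,1,1)^t$ and $c$ diagonal with $c_1+c_2+c_3=0$. The product
\[
v_1v_2v_3=-v_1v_2v_1-v_1v_2^2
\]
is again a pure quaternion, so its norm is a sum of three squares. This norm equals $N_1N_2N_3\prod_j\tau_j^2|w'_j|^4$, which differs from $N_1N_2N_3$ by a nonzero square.
\end{proof}

\section{Conclusions}
Theorem \ref{main} describes the image and the kernel of $\tc$ on rational functions for all real forms and all spectra. Several questions remain.

First, when $\mf h$ has a noncompact simple ideal that is not split, we have given only one example in which Darboux coordinates fail to exist. A classification of such pairs $(\mf g,\Lambda)$ is open. The example suggests that it involves the arithmetic of Hermitian forms over $Z(F)$.

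Second, the homomorphism is defined for all base points $X\in\mf g$, but our normal form uses the chart of Lemma \ref{chart}. It would be natural to extend it to nilpotent $X$, and to $X$ with nonreal spectrum.

Finally, one may ask whether Theorem \ref{weyl} holds for the enveloping skew field of $\mf u$. This would give a quantum version of the coordinates $p,q,c$.

\end{document}
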